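\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\te}{\tilde e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ks}{\slashed K}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Supersymmetry and Superstrata on\\ AdS$_3\times S^3\times S^3\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct smooth, horizonless BPS solutions of type IIB supergravity that are asymptotic to AdS$_3\times S^3\times S^3\times S^1$, for any ratio of the sphere radii. They carry Ramond-Ramond waves described by eight holomorphic functions of four variables. The exact back-reaction reduces to a linear equation, and we prove that its solution gives a regular, stably causal geometry at every amplitude. For the lowest harmonic on the spheres we obtain the solutions in closed form, with eight holomorphic functions of one variable. The capped BTZ geometries of Houppe and Warner, which depend on two such functions, appear as the rank-one case of a matrix-valued family. We exhibit two ten-dimensional Killing spinors, and four when one sphere becomes flat.
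\end{abstract}

\tableofcontents

\section{Introduction}

Superstrata are supersymmetric solutions that follow an extremal BTZ black hole down a long throat and then close off smoothly \cite{Habemus,Deep}. The $(1,m,n)$ family is simple enough to be described in three dimensions. Mayerson, Walker and Warner found a consistent truncation that contains it \cite{MWW}, and Houppe and Warner solved the Killing spinor equations of the resulting gauged supergravity \cite{HW}. Their solutions have four supersymmetries and depend on two holomorphic functions on the unit disc. After constants are absorbed, the metric is
\begin{equation}
ds_3^2=-(dt+\cA)^2+\Lambda^2\,\frac{|d\xi|^2}{(1-|\xi|^2)^2}\,,\qquad
\Lambda^2=1-(1-|\xi|^2)\big(|F_0|^2+|F_1|^2\big)\,,
\label{HWmetric}
\end{equation}
where $\cA$ is the one-form for which $\Lambda=1$ gives global AdS$_3$.

Among the questions left open in \cite{HW} are the existence of more general BPS solutions and the higher-dimensional origin of the supersymmetry projectors. The same three-dimensional theory has since produced elliptically deformed superstrata \cite{GHW1,GHW2}. In six dimensions there are superstrata with more general mode content \cite{Symbiosis,Holo} and superstrata carried by vector fields \cite{Vector}. All of these are built on AdS$_3\times S^3\times T^4$ or AdS$_3\times S^3\times K3$.

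The torus compactification is the end point of the family of vacua AdS$_3\times S^3\times S^3\times S^1$, in which the ratio of the sphere radii is a free parameter \cite{CT,BPS}. These vacua have large $\cN=4$ superconformal symmetry. Their BPS spectrum is known \cite{dBPS,EGGL}, as are three-dimensional supergravities for their lowest modes \cite{HS,EGM} and homogeneous deformations (see, for example, \cite{Itsios}). Momentum waves on the related M2-M5-M5$'$ intersections have been studied in \cite{Mazes,RW}, with the aim of finding the analogue of superstrata. To our knowledge, however, no smooth, capped, momentum-carrying solution with these asymptotics has been constructed. The usual method is not available, because it starts from a six-dimensional theory with a hyper-K\"ahler base.

In this paper we construct such solutions for every ratio of the radii. They depend on eight holomorphic functions of four variables, with no restriction on the amplitudes. The waves in the lowest harmonic of the spheres are given in closed form. Half of these waves assemble into a holomorphic $2\times2$ matrix, $\theta(\xi)$, and lead to the metric in (\ref{HWmetric}) with
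\begin{equation}
\Lambda^2=\det\Big(1-(1-|\xi|^2)\,\theta\,\theta^\dagger\Big)\,.
\label{newLambda}
\end{equation}
The geometries of \cite{HW} are those for which $\theta$ has a single non-zero column.

We work directly in ten dimensions, where the vacuum is a group manifold. Our Ansatz for the NS fields is a chiral null model \cite{HT} on this manifold. It is closely related to the generalized Kerr-Schild Ansatz of \cite{Lee,ChoLee}, and its linearity is the counterpart of the linear structure of the six-dimensional BPS equations \cite{BGSW,GMPR}. Holomorphic variables for superstrata were developed in \cite{Holo}. The new steps are to find Ramond-Ramond waves that remain exact solutions in the deformed geometry, and to show that the deformation they source is always regular and causal.

Section \ref{sec:theory} sets out the field equations and the vacuum. Section \ref{sec:ansatz} presents the solutions and summarizes their properties. In Section \ref{sec:susy} we verify the supersymmetry and reduce the field equations to a linear system. We solve this system explicitly for the lowest harmonic in Section \ref{sec:lowest}, and treat the generic wave in Section \ref{sec:generic}. Section \ref{sec:final} contains some final comments. The connections and curvature are computed in the Appendix.

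\section{The ten-dimensional theory}
\label{sec:theory}

\subsection{Notation and conventions}

The signature is $(-+\dots+)$. The $\gamma^a$ are the real, symmetric $16\times16$ Weyl blocks of the Dirac matrices, with $(\gamma^0)_{\alpha\beta}=\delta_{\alpha\beta}$ and $(\gamma^0)^{\alpha\beta}=-\delta^{\alpha\beta}$. Upper and lower blocks alternate in products. For any complex spinor, the vector
\begin{equation}
\chi^\dagger\gamma^a\chi=-\chi^\dagger(\gamma^0\gamma^a)\chi
\end{equation}
is causal and future-directed, or zero. The matrices $(\gamma^{abc})_{\alpha\beta}$ are real and antisymmetric, and so are the $\gamma^{ab}$ with two spatial indices.

\subsection{The field equations}

Let $g$ be the string-frame metric, $H$ the closed three-form and $\phi$ the dilaton. The connections $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y,\cdot)$ act on spinors, and define Dirac operators, according to
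\begin{equation}
\nabla^\pm_\mu=\nabla_\mu\mp\tfrac18H_{\mu\nu\rho}\gamma^{\nu\rho}\,,\qquad
D^\pm=\gamma^\mu\Big(\nabla_\mu\mp\tfrac1{24}H_{\mu\nu\rho}\gamma^{\nu\rho}-\partial_\mu\phi\Big)\,.
\end{equation}
We also need
\begin{equation}
\begin{aligned}
\cR_{\mu\nu}&=R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}+2\nabla_\mu\nabla_\nu\phi+\tfrac12e^{2\phi}\nabla^\rho\big(e^{-2\phi}H_{\rho\mu\nu}\big)\,,\\
\cR_0&=R+4\nabla^2\phi-4(\partial\phi)^2-\tfrac1{12}H^2\,.
\end{aligned}
\end{equation}

The Ramond-Ramond (RR) one-, three- and self-dual five-forms, multiplied by $e^\phi$, are the components of a real bispinor, $\cF^{\alpha\beta}$. Its first index is associated with $\nabla^-$ and its second with $\nabla^+$. The two indices may be referred to different orthonormal frames, $e_a$ and $\te_a$. The bosonic equations of type IIB supergravity, including the RR Bianchi identities, are then \cite{CSW,TW}
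\begin{equation}
\cR(e_a,\te_b)=\operatorname{tr}\big(\cF^T\gamma_a\,\cF\,\gamma_b\big)\,,\qquad
\cR_0=0\,,\qquad D^-\cF=0\,,\qquad D^+\cF=0\,.
\label{eom}
\end{equation}
Here $D^-$ acts on the first index and uses $\nabla^+$ to differentiate the second, while $D^+$ acts on the second index and uses $\nabla^-$ to differentiate the first. These are equations (1.7)--(1.12) of \cite{TW} for ordinary supergravity, with $\cF=\frac18\mathcal S^{12}$.

We will look for supersymmetries in which the first of the two spinor parameters vanishes. The BPS equations for the second, $\epsilon$, are \cite{CSW}
\begin{equation}
\nabla^+\epsilon=0\,,\qquad D^+\epsilon=0\,,\qquad \cF\gamma_a\epsilon=0\,.
\label{bps}
\end{equation}

\subsection{The vacuum}

From now on $g$ and $H$ denote the vacuum fields. We set the AdS radius to one and take the spheres to have radii $1/\kappa_\pm$, with
\begin{equation}
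\kappa_+^2+\kappa_-^2=1\,,\qquad \kappa_+>0\,,\quad\kappa_-\ge0\,.
\end{equation}
Let $x,y\in\mathbb C^2$ be unit vectors and let $z=(\cosh\rho\,e^{it},\sinh\rho\,e^{i\sigma})$, with $t\in\mathbb R$. Then
\begin{equation}
ds^2=-|dz_1|^2+|dz_2|^2+\kappa_+^{-2}|dx|^2+\kappa_-^{-2}|dy|^2+ds^2_{S^1}\,.
\end{equation}
We write
\begin{equation}
\xi=\frac{z_2}{z_1}=\tanh\rho\;e^{i\varphi}\,,\qquad w=1-|\xi|^2=|z_1|^{-2}\,.
\end{equation}

This space is a Lie group, and it has two commuting orthonormal frames of Killing vectors. In the frame $\te_a$, the vectors $\te_0$, $\te_5/\kappa_+$ and $\te_8/\kappa_-$ generate the overall phase rotations of $z$, $x$ and $y$, and $\te_9$ points along the circle. The remaining vectors are given by
\begin{equation}
\begin{aligned}
\te_1-i\te_2&=2A\equiv2\,(\bar z_2\partial_{z_1}+\bar z_1\partial_{z_2})\,,\\
\te_3-i\te_4&=2\kappa_+(\bar x_1\partial_{x_2}-\bar x_2\partial_{x_1})\,,\qquad
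\te_6-i\te_7=2\kappa_-(\bar y_1\partial_{y_2}-\bar y_2\partial_{y_1})\,.
\end{aligned}
\label{tildeframe}
\end{equation}
The frame $e_a$ generates the linear action of $SU(1,1)\times SU(2)\times SU(2)$ on $(z,x,y)$, together with the translations of the circle. It coincides with $\te_a$ at $z=x=y=(1,0)$. In particular,
\begin{equation}
e_0z=(iz_1,-iz_2)\,,\qquad e_1z=(z_2,z_1)\,,\qquad e_2z=(-iz_2,iz_1)\,.
\label{leftframe}
\end{equation}
The brackets are $[e_a,e_b]=f_{ab}{}^ce_c$ and $[\te_a,\te_b]=-f_{ab}{}^c\te_c$, where
\begin{equation}
f_{012}=2\,,\qquad f_{345}=2\kappa_+\,,\qquad f_{678}=2\kappa_-\,.
\end{equation}
The vacuum has $H(e_a,e_b,e_c)=f_{abc}$ and $\phi=0$, so that $\nabla^-e_a=0$ and $\nabla^+\te_a=0$. When $\kappa_-=0$ we drop $y$ and let the directions $6,\dots,9$ span a flat $T^4$.

The vacuum Dirac operators are the cubic operators of Kostant \cite{Kostant}:
\begin{equation}
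D_0^-=\gamma^ae_a-\cC\,,\qquad D_0^+=\gamma^a\te_a+\cC\,,\qquad
\cC=\gamma^{012}+\kappa_+\gamma^{345}+\kappa_-\gamma^{678}\,.
\end{equation}
One has $\{\gamma_a,\cC\}=\frac12f_{abc}\gamma^{bc}$ and $\cC^2=1-\kappa_+^2-\kappa_-^2=0$. It follows that
\begin{equation}
(D_0^\pm)^2=\Box\equiv e^ae_a=\te^a\te_a\,.
\label{square}
\end{equation}
Throughout the paper $\Box$ is the scalar Laplacian, applied to frame components.

\section{The superstrata}
\label{sec:ansatz}

\subsection{The NS fields}

The construction is based on the null Killing vector
\begin{equation}
K=\te_0+\kappa_+\te_5+\kappa_-\te_8\,.
\end{equation}
We denote its constant components in the frame $\te_a$ by $K_a$, and define
\begin{equation}
\Ks=-\gamma^0+\kappa_+\gamma^5+\kappa_-\gamma^8\,,\qquad
\cJ=\tfrac14K^af_{abc}\gamma^{bc}=\gamma^{12}+\kappa_+^2\gamma^{34}+\kappa_-^2\gamma^{67}\,.
\end{equation}

Let $V=V^ae_a$ be a vector field whose components, taken in the {\it other} frame, obey $K(V_a)=0$. Suppose that $Z\equiv1+g(V,K)$ is positive. Lowering indices with $g$, we take
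\begin{equation}
g'=g-Z^{-1}(V\otimes K+K\otimes V)\,,\qquad H'=H+d\big(Z^{-1}\,V\wedge K\big)\,,\qquad e^{2\phi}=Z^{-1}\,.
\label{NS}
\end{equation}
The metric $g'$ has the two orthonormal frames
\begin{equation}
e'_a=e_a+V_aK\,,\qquad \te'_a=\te_a+K_aW\,,\qquad W\equiv V+\tfrac12V^2K\,.
\label{frames}
\end{equation}
The first is obtained from $e_a$ by a matrix of determinant $Z$, and so $e^{-2\phi}\sqrt{-g'}=\sqrt{-g}$. In these frames the spinor derivatives of the deformed background are
\begin{equation}
\begin{aligned}
\nabla^+_{e'_a}&=e_a+V_a(K+\cJ)+\tfrac12(\te_bV_a)\,\gamma^b\Ks\,,\\
\nabla^-_{\te'_a}&=\te_a+K_a\big(W+\tfrac14(dV)_{bc}\gamma^{bc}\big)\,,\\
D^-&=D_0^-+V_a\gamma^aK\,,\\
D^+&=D_0^++\Ks\big(W+\tfrac12e^bV_b+\tfrac12V^2\cJ\big)\,.
\end{aligned}
\label{derivs}
\end{equation}
The curvature is exactly linear in $V$:
\begin{equation}
\cR(e'_a,\te'_b)=\big(\Box V_a-e_ae^cV_c\big)\,K_b\,.
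\label{ricci}
\end{equation}
These formulae are derived in Appendix \ref{app}.

\subsection{The RR fields and holomorphy}

Introduce the $K$-invariant variables
\begin{equation}
u_{ij}=\frac{x_i\,y_j}{z_1}\,,\qquad \det u=0\,,\qquad |\xi|^2+\sum_{i,j}|u_{ij}|^2=1\,.
\end{equation}
For $\kappa_-=0$ one uses $u_i=x_i/z_1$ instead. By a {\it holomorphic wave} we mean a scalar or spinor function of the form
\begin{equation}
\chi=z_1^{-2}\,\Psi(\xi,u)\,,
\label{wave}
\end{equation}
with $\Psi$ holomorphic in a neighborhood of the closed unit ball. Since $\det u=0$, there are four independent complex variables. The $e_a$ act on $\Psi$ as first-order operators with polynomial coefficients, and so they map holomorphic waves to holomorphic waves. In particular, $\chi$ and all its $e_a$-derivatives are $O(w)$.

The kernel of $\Ks$ on Weyl spinors has dimension eight, and is preserved by $\gamma^{12}$, $\gamma^{34}$ and $\gamma^{67}$. The matrices $\gamma^{19}$, $\gamma^{39}$ and $\gamma^{69}$ also preserve it, and each reverses one of the three eigenvalues. Every choice of eigenvalues therefore occurs exactly once. Let $S$ be the constant spinor with
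\begin{equation}
\Ks S=0\,,\qquad \gamma^{12}S=\gamma^{34}S=\gamma^{67}S=iS\,,\qquad S^\dagger S=1\,.
\label{Sdef}
\end{equation}
In the frames (\ref{frames}), the RR field is
\begin{equation}
\cF=\chi\otimes S+\bar\chi\otimes\bar S\,,
\label{RR}
\end{equation}
where $\chi$ is a spinor-valued holomorphic wave.

\subsection{A summary of the results}

We will establish the following, for all allowed $\kappa_\pm$.
\begin{enumerate}
\item[(i)] The fields (\ref{NS}) and (\ref{RR}) solve all the equations (\ref{eom}) if
\begin{equation}
D_0^-\chi=0\,,\qquad \Box V_a=T_a\equiv2\,\chi^\dagger\gamma_a\chi\,,\qquad e^aV_a=0\,.
\label{linear}
\end{equation}
They preserve two supersymmetries, and four if $\kappa_-=0$.
\item[(ii)] The first equation in (\ref{linear}) leaves eight holomorphic waves free.
\item[(iii)] For every such $\chi$, the other two equations have a unique $K$-invariant solution whose components vanish at infinity. This solution is smooth and has $Z\ge1$.
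\item[(iv)] The resulting background is smooth and stably causal, and has no horizon. It tends to the vacuum at infinity, with the same radii and a constant dilaton.
\end{enumerate}
We prove (i) and (ii) in Section \ref{sec:susy}, and (iii) and (iv) in Section \ref{sec:generic}.

\section{Supersymmetry and the field equations}
\label{sec:susy}

We will use one algebraic identity. Suppose that $\Ks S_1=\Ks S_2=0$, and set $v_a=S_1^T\gamma_aS_2$. Moving $\Ks$ to the left, or to the right, in $S_1^T\gamma_a\Ks\gamma_bS_2$ gives $K_av_b=K_bv_a$. Hence
\begin{equation}
S_1^T\gamma_aS_2=(S_1^TS_2)\,K_a\,.
\label{bilinear}
\end{equation}
Since $\gamma^{12}$ and $\gamma^{34}$ are antisymmetric, this vanishes for eigenspinors unless $S_1$ and $S_2$ have opposite eigenvalues under both.

\subsection{The BPS equations}

Take $\epsilon$ to be constant in the frame $\te'_a$, with
\begin{equation}
\Ks\epsilon=0\,,\qquad \gamma^{12}\epsilon=-i\epsilon\,,\qquad\gamma^{34}\epsilon=\gamma^{67}\epsilon=i\epsilon\,.
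\label{proj}
\end{equation}
Then
\begin{equation}
\cJ\epsilon=i(-1+\kappa_+^2+\kappa_-^2)\,\epsilon=0\,,\qquad \cC\epsilon=i\Ks\epsilon=0\,,
\end{equation}
and (\ref{derivs}) gives $\nabla^+\epsilon=0$ and $D^+\epsilon=0$. The eigenvalues of $(\gamma^{12},\gamma^{34})$ are $(-i,i)$ on $\epsilon$, $(i,i)$ on $S$ and $(-i,-i)$ on $\bar S$. By (\ref{bilinear}), this implies $\cF\gamma_a\epsilon=0$.

The real and imaginary parts of $\epsilon$ thus solve (\ref{bps}). They span the real spinors that satisfy
\begin{equation}
\Ks\epsilon=0\,,\qquad(1-\gamma^{1234})\,\epsilon=0\,,\qquad(1-\gamma^{1267})\,\epsilon=0\,.
\end{equation}
As in \cite{HW}, the projectors lock a rotation of the disc to an $R$-symmetry rotation. When $\kappa_-=0$ the eigenvalue of $\gamma^{67}$ does not enter the argument, the last projector can be dropped, and there are four supersymmetries.

\subsection{The RR equations}

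The identities $K\chi=-2i\chi$ and $\cJ S=2iS$ show that $K+\cJ$ annihilates $\chi\otimes S$. Together with $\Ks S=0$ and $[\Ks,\cJ]=0$, this removes every $V$-dependent term of (\ref{derivs}) from the RR equations:
\begin{equation}
D^-(\chi\otimes S)=(D_0^-\chi)\otimes S\,,\qquad
D^+(\chi\otimes S)=\te_a\chi\otimes\gamma^aS+\chi\otimes\cC S\,.
\end{equation}
The first expression vanishes by (\ref{linear}).

The second vanishes because of holomorphy. One has
\begin{equation}
\gamma^1\te_1+\gamma^2\te_2=(\gamma^1+i\gamma^2)A+(\gamma^1-i\gamma^2)\bar A\,.
\end{equation}
The first term annihilates $S$, and the second annihilates $\chi$. The same happens in the $(3,4)$ and $(6,7)$ planes, and $\te_9\chi=0$. In terms of $N=u\cdot\partial_u$, the remaining derivatives are
\begin{equation}
\te_0\chi=-i(N+2)\chi\,,\qquad\te_5\chi=i\kappa_+N\chi\,,\qquad\te_8\chi=i\kappa_-N\chi\,.
\end{equation}
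Since $\cC S=i(\gamma^0+\kappa_+\gamma^5+\kappa_-\gamma^8)S$, the total is
\begin{equation}
D^+(\chi\otimes S)=i(N+1)\chi\otimes\Ks S=0\,.
\label{Dplus}
\end{equation}
A mode of degree $N$ in $u$ has $\tilde h=\tilde\jmath_+=\tilde\jmath_-=\frac12(N+1)$ under the symmetries generated by the $\te_a$. This agrees with the result of \cite{EGGL} that the BPS states of this vacuum have equal spins on the two spheres.

\subsection{The NS equations}

From (\ref{bilinear}) we have $S^T\gamma_bS=0$ and $S^\dagger\gamma_bS=K_b$, and so
\begin{equation}
\operatorname{tr}\big(\cF^T\gamma_a\,\cF\,\gamma_b\big)=2\,(\chi^\dagger\gamma_a\chi)\,K_b=T_aK_b\,.
\end{equation}
Comparing with (\ref{ricci}), we see that (\ref{linear}) implies the Einstein and $B$-field equations.

For the dilaton equation we use the Lichnerowicz identity of \cite{CSW}. It states that, for any background with closed $H$, the spinor $(D^+)^2\epsilon+\frac14\cR_0\,\epsilon$ is a first-order linear differential operator applied to $\nabla^+\epsilon$. Our Killing spinor therefore gives $\cR_0=0$. This proves (i).

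We will also need the conservation of the source. Because $\cC_{\alpha\beta}$ is real and antisymmetric,
\begin{equation}
e^aT_a=4\operatorname{Re}\big(\chi^\dagger\gamma^ae_a\chi\big)=4\operatorname{Re}\big(\chi^\dagger\cC\chi\big)=0\,.
\label{conserved}
\end{equation}

\subsection{Counting the waves}

The computation that led to (\ref{Dplus}) applies to any scalar holomorphic wave. By (\ref{square}), every holomorphic wave is therefore annihilated by $\Box$. It follows that
\begin{equation}
\chi=D_0^-\zeta
\label{prepot}
\end{equation}
solves $D_0^-\chi=0$ for an arbitrary holomorphic wave, $\zeta$, of the opposite chirality.

To remove the redundancy in $\zeta$, let $\slashed n=\gamma_0+\gamma_9$, so that $\slashed n^2=0$. On holomorphic waves,
\begin{equation}
\{D_0^-,\slashed n\}=2L\,,\qquad L=e_0-\gamma^{12}\,.
\end{equation}
The operator $L$ commutes with $D_0^-$ and $\slashed n$. On terms of degree $m$ in $\xi$ and $N$ in $u$, its eigenvalues are $-i(2+2m+N\pm1)$, which never vanish. If $\slashed n\zeta=0$ and $D_0^-\zeta=0$, then $L\zeta=0$ and hence $\zeta=0$.

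The eight components of $\zeta$ allowed by $\slashed n\zeta=0$ thus give independent solutions, which proves (ii). Every polynomial solution, $\chi$, arises in this way, from $\zeta=\slashed n\,(2L)^{-1}\chi$.

\section{The superstrata in the lowest harmonic}
\label{sec:lowest}

Before treating the generic wave, we solve (\ref{linear}) explicitly when $\Psi$ is independent of $u$. This is the sector that generalizes \cite{HW}.

\subsection{The waves}

Since $A\xi=z_1^{-2}$, we can write
\begin{equation}
\chi=A\psi=z_1^{-2}\,\partial_\xi\psi(\xi)\,.
\end{equation}
The vector $A$ commutes with $D_0^-$, so it suffices to solve $D_0^-\psi=0$. Define
\begin{equation}
\gamma^\pm=\gamma^1\pm i\gamma^2\,,\qquad M=-\tfrac i2\gamma^0\gamma^-\,,\qquad
\Pi=\gamma^{012}\big(\kappa_+\gamma^{345}+\kappa_-\gamma^{678}\big)\,.
\end{equation}
The matrix $\Pi$ is Hermitian, squares to one, and commutes with $M$ and $\gamma^{12}$. From (\ref{leftframe}),
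\begin{equation}
D_0^-\psi=\cN\,\partial_\xi\psi-\gamma^{012}(1+\Pi)\psi\,,\qquad\cN=\gamma^+-2i\xi\gamma^0-\xi^2\gamma^-\,.
\end{equation}
If $\gamma^{12}\theta=i\theta$, then $\gamma^+\theta=0$ and $\gamma^+\gamma^-\theta=4\theta$, and one finds
\begin{equation}
\cN(1+\xi M)\theta=0\,,\qquad
\cN M\theta=2i\gamma^0\theta+\xi\gamma^-\theta=2\gamma^{012}(1+\xi M)\theta\,.
\end{equation}
The Dirac equation is therefore solved by
\begin{equation}
\psi=(1+\xi M)\,\theta(\xi)+\int_0^\xi(1+\xi'M)\,\vartheta(\xi')\,d\xi'\,,
\label{psi}
\end{equation}
where $\theta$ and $\vartheta$ are holomorphic near the closed disc and obey
\begin{equation}
\gamma^{12}\theta=i\theta\,,\quad\Pi\theta=\theta\,,\qquad\gamma^{12}\vartheta=i\vartheta\,,\quad\Pi\vartheta=-\vartheta\,.
\end{equation}
The matrix $\gamma^0\gamma^9$ exchanges these two eigenspaces, so each has dimension four. This gives eight arbitrary holomorphic functions.

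\subsection{The back-reaction}

On functions of $\xi$ and $\bar\xi$ one has $\Box=4w^2\partial_\xi\partial_{\bar\xi}$. A particular solution of $\Box V_a=T_a$ is thus
\begin{equation}
V^{(0)}_a=\tfrac12\,\psi^\dagger\gamma_a\psi\,.
\end{equation}
It is divergence-free by the argument used in (\ref{conserved}). The solution that vanishes at infinity is obtained by subtracting the harmonic extension of the boundary values. For $\psi=\sum_n\psi_n\xi^n$, it is
\begin{equation}
V_a=\frac12\sum_{m,n\ge0}\big(\psi_m^\dagger\gamma_a\psi_n\big)\Big(|\xi|^{m+n}-|\xi|^{|m-n|}\Big)\,e^{i(n-m)\varphi}\,.
\label{Vclosed}
\end{equation}
The function $e^aV_a$ is harmonic by (\ref{conserved}). It vanishes at $|\xi|=1$ because the $e_a$ are tangent to that circle, and so it vanishes everywhere. Equations (\ref{NS}), (\ref{RR}), (\ref{psi}) and (\ref{Vclosed}) give the complete ten-dimensional solution.

\subsection{The three-dimensional geometry}

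Now set $\vartheta=0$. Using $M^\dagger\theta=0$ and $M^\dagger M\theta=\theta$, one obtains
\begin{equation}
\psi^\dagger\gamma^0\psi=(1+|\xi|^2)|\theta|^2\,,\qquad\psi^\dagger\gamma^+\psi=2i\xi\,|\theta|^2\,,\qquad
\psi^\dagger\gamma^m\psi=w\,n^m\,,
\end{equation}
where $m=3,\dots,9$ and $n^m=\theta^\dagger\gamma^m\theta$. Since
$w\,\te_0=(1+|\xi|^2)\,e_0-2\operatorname{Im}\xi\;e_1+2\operatorname{Re}\xi\;e_2$, this means that
\begin{equation}
V^{(0)}[\theta]=\tfrac12\,w\,\big(|\theta|^2\,\te_0+n^me_m\big)\,.
\label{V0}
\end{equation}

To evaluate $n^m$, write it as $-\frac12\theta^\dagger\{\gamma^0\gamma^m,\Pi\}\theta$. This gives $n^9=0$ and
\begin{equation}
n^m=\kappa_+\,\theta^\dagger\tau^m\theta\quad(m=3,4,5)\,,\qquad n^m=\kappa_-\,\theta^\dagger\tau^m\theta\quad(m=6,7,8)\,,
\end{equation}
where $\tau^5=-i\gamma^{34}$, $\tau^8=-i\gamma^{67}$, and the others follow by cyclic permutation. These are two commuting sets of Pauli matrices, so $\theta$ is a bi-doublet and can be viewed as a $2\times2$ matrix. For either set, $\sum_m(\theta^\dagger\tau^m\theta)^2=|\theta|^4-4|\det\theta|^2$. Hence
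\begin{equation}
n^mn^m=|\theta|^4-4\,|\det\theta|^2\,.
\label{nsq}
\end{equation}

In this family, the harmonic term in (\ref{Vclosed}) can be removed from the metric by a change of coordinates. Let $p(\varphi)=|\theta(e^{i\varphi})|^2$, let $p_0$ be its mean, and let $h$ be a harmonic function on the disc with $-2\partial_\varphi h=p-p_0$ on the boundary. Set $\lambda=p_0t+h$. For $i=0,1,2$, the functions
\begin{equation}
e_it=(1,\operatorname{Im}\xi,-\operatorname{Re}\xi)
\label{dt}
\end{equation}
and $e_ih$ are harmonic. On the boundary, $e_i\lambda=p\,(1,\sin\varphi,-\cos\varphi)=-V^{(0)}_i$. It follows that $V=V^{(0)}+d\lambda$.

Consider the diffeomorphism that moves each point along $K$ by the amount $\lambda$. Since $K\lambda=p_0$, it sends $e_a+U_aK$ to $e_a+\big((1+p_0)U_a+e_a\lambda\big)K$ for any $K$-invariant $U_a$. The metric built from $V$ is therefore diffeomorphic to the one built from $V^{(0)}[\hat\theta]$, where
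\begin{equation}
\hat\theta=\frac{\theta}{\sqrt{1+p_0}}\,.
\end{equation}
As $\theta$ varies, $\hat\theta$ covers all the holomorphic matrices whose mean square on the boundary is less than one.

We can now reduce to three dimensions. Write the AdS metric as $-\varpi^2+|d\xi|^2/w^2$, with
\begin{equation}
\varpi=dt+\cA\,,\qquad\cA=-\frac{|\xi|^2}{w}\,d\varphi\,.
\end{equation}
The inverse of the three-dimensional string-frame metric is the AdS block of $e'^{\,a}\otimes e'_a$. By (\ref{V0}) and (\ref{nsq}), it differs from the vacuum only in the coefficient of $-\te_0\otimes\te_0$, which becomes
\begin{equation}
\Lambda^2=1-w|\hat\theta|^2+w^2|\det\hat\theta|^2=\det\big(1-w\,\hat\theta\hat\theta^\dagger\big)\,.
\end{equation}
The measure $e^{-2\phi}\sqrt{-g'}$ is undeformed, so the three-dimensional dilaton is given by $e^{-2\phi_3}=\Lambda$, up to a constant. Multiplying by $e^{-4\phi_3}$ gives the Einstein-frame metric
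\begin{equation}
ds_3^2=-(dt+\cA)^2+\Lambda^2\,\frac{|d\xi|^2}{w^2}\,.
\end{equation}

This is the result announced in (\ref{newLambda}), where we omitted the hats. If $\hat\theta$ has a single non-zero column, it is the metric (\ref{HWmetric}); our $\xi$ is the complex conjugate of the one used in \cite{HW}. The ratio of the radii has dropped out, and so these three-dimensional metrics have an uplift for every value of $\kappa_-$.

\subsection{Single modes and the throat}

Take $\hat\theta=\theta_0\,\xi^n$, with $n\ge1$ and $b^2\equiv|\theta_0|^2<1$. In terms of $r=\sinh\rho$, the spatial circle has
\begin{equation}
g_{\varphi\varphi}=r^2\big(1-b^2|\xi|^{2n}\big)+|\det\theta_0|^2\,|\xi|^{4n+2}
\;\approx\;(1-b^2)\,r^2+nb^2+|\det\theta_0|^2\,,
\end{equation}
where the approximation holds for $r^2\gg n$. The circle has nearly constant size for $n\ll r^2\ll n/(1-b^2)$. This is the BTZ throat, and it becomes arbitrarily long as $b\to1$.

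The simplest solution that is not of rank one has $\theta_0$ proportional to the identity, so that $n^m=0$. Set $q=\frac12b^2w|\xi|^{2n}$, and let $k$ be the unit one-form dual to $\kappa_+\te_5+\kappa_-\te_8$. The NS fields obtained from $V^{(0)}[\hat\theta]$ are
\begin{equation}
\begin{aligned}
ds^2&=-\frac{\varpi^2}{(1-q)^2}+\frac{|d\xi|^2}{w^2}+\big(ds^2_{S^3\times S^3\times S^1}-k^2\big)+\Big(k+\frac{q\,\varpi}{1-q}\Big)^2\,,\\
H'&=H-d\Big(\frac{q}{1-q}\,\varpi\wedge k\Big)\,,\qquad e^{-2\phi}=1-q\,.
\end{aligned}
\end{equation}
Both spheres remain round throughout this solution.

\section{The generic superstratum}
\label{sec:generic}

We now allow any holomorphic wave with $D_0^-\chi=0$. The source, $T_a$, is $K$-invariant, conserved, and everywhere future-directed causal or zero. Moreover, $T_a$ and all its $e_a$-derivatives are $O(w^2)$. These facts are enough to control the back-reaction without an explicit formula.

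\subsection{Solving the linear equation}

Write $\Box=\Delta+(\kappa_+\te_5+\kappa_-\te_8-\te_0)K$, where $\Delta=\Delta_3+\Delta_7$ and
\begin{equation}
\Delta_3=\te_1^2+\te_2^2\,,\qquad
\Delta_7=\te_3^2+\te_4^2+\te_6^2+\te_7^2+(\kappa_-\te_5-\kappa_+\te_8)^2+\te_9^2\,.
\end{equation}
On $K$-invariant functions, $\Box$ is thus a sum of squares of invariant vector fields on a Lie group.

Such an operator generates a semigroup, $P_s=e^{s\Delta}$, which acts by convolution with probability measures \cite{Hunt}. The $P_s$ commute with the flows of the $e_a$. They also commute with the flow of $K$, which merely rotates the eight vector fields in $\Delta$. For a smooth function, $U$, with $U$ and $\Delta U$ bounded, Dynkin's formula reads
\begin{equation}
P_sU-U=\int_0^sP_{s'}\Delta U\,ds'\,.
\label{dynkin}
\end{equation}
A direct computation gives
\begin{equation}
\Delta w^\beta=4\beta(\beta-1)\,w^\beta-4\beta^2\,w^{\beta+1}\,.
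\label{barrier}
\end{equation}
Taking $\beta=1$ and using (\ref{dynkin}), we obtain the basic estimate
\begin{equation}
\int_0^\infty P_s(w^2)\,ds\le\tfrac14\,w\,.
\label{estimate}
\end{equation}

We now define
\begin{equation}
V_a=-\int_0^\infty P_sT_a\,ds\,.
\label{Vgen}
\end{equation}
By (\ref{estimate}), this integral converges and is $O(w)$. The same is true when $T_a$ is replaced by any of its $e_a$-derivatives. Since $|e_aw|\le Cw$, the bounds are locally uniform along the flows of the $e_a$, and we may differentiate under the integral. Thus $V$ is smooth and $K$-invariant, and (\ref{conserved}) gives $e^aV_a=0$.

Because $\Box=e^ae_a$ commutes with $P_s$, equation (\ref{dynkin}) gives $\Box V_a=T_a-\lim_{s\to\infty}P_sT_a$. The limit must be zero, since $P_sT_a$ is integrable in $s$. Hence $V$ solves (\ref{linear}).

For uniqueness, let $U$ be a $K$-invariant solution of $\Box U=0$ that tends to zero uniformly as $w\to0$. Since $Kt=1$, the space of $K$-orbits is the disc times the compact internal manifold. For $\varepsilon>0$ we have $\Delta(\pm U+\varepsilon w)<0$, so these functions have no interior minimum and must be non-negative. Therefore $U=0$. In particular, (\ref{Vgen}) reduces to (\ref{Vclosed}) in the lowest harmonic.

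Finally, $P_s$ averages the components $T_a$ with positive weights, and the future light cone is convex. It follows that {\it $V$ is everywhere past-directed causal or zero}. The vector $K$ is future-directed and null, and so
\begin{equation}
Z=1+g(V,K)\ge1\,.
\end{equation}
This proves (iii).

The fields (\ref{NS}) and the frames (\ref{frames}) are therefore smooth everywhere. Scaling $V$ to zero connects the Lorentz transformation between the two frames to that of the vacuum, so it lifts globally to the spin group. The RR forms obtained from (\ref{RR}) are then smooth as well.

\subsection{The asymptotics}

We first show that $Z$ tends to a constant. Let $\langle\,\cdot\,\rangle$ denote the average over the internal manifold. On a harmonic with spins $j_\pm$ and weights $m_\pm$, the eigenvalue of $-\Delta_7$ is
\begin{equation}
4\sum_\pm\kappa_\pm^2\,j_\pm(j_\pm+1)-4\Big(\sum_\pm\kappa_\pm^2m_\pm\Big)^2\;\ge\;4\sum_\pm\kappa_\pm^2\,j_\pm\,,
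\end{equation}
by the Cauchy-Schwarz inequality. Our fields do not depend on the flat directions, so $-\Delta_7$ has a gap, $\delta>0$, on those with zero average.

Choose $1<\beta\le2$ with $4\beta(\beta-1)<\delta$. Equation (\ref{barrier}) implies $e^{s\Delta_3}w^\beta\le e^{4\beta(\beta-1)s}w^\beta$. The $L^2$ norm of $P_s(T_a-\langle T_a\rangle)$ on the internal manifold is then at most $Ce^{-(\delta-4\beta(\beta-1))s}w^\beta$. The same bound holds for the internal derivatives. Integrating over $s$ and using the Sobolev inequality, we find
\begin{equation}
V_a-\langle V_a\rangle=O(w^\beta)\,.
\label{gap}
\end{equation}

The averages obey $4\,\partial_\xi\partial_{\bar\xi}\langle V_a\rangle=2\langle\Psi^\dagger\gamma_a\Psi\rangle$, and the right-hand side is smooth on the closed disc. The $\langle V_a\rangle$ are therefore smooth on the closed disc and vanish on its boundary. Consider the vector field $Y=\langle V^i\rangle e_i$, $i=0,1,2$, projected to the disc, and let $\varrho=|\xi|$. The $e_i$ are isometries of the disc, so $e^i\langle V_i\rangle=0$ says that $Y$ preserves the hyperbolic area:
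\begin{equation}
\partial_\varphi\big(w^{-2}\,Y^\varphi\big)+\varrho^{-1}\partial_\varrho\big(\varrho\,w^{-2}\,Y^\varrho\big)=0\,.
\end{equation}
The $e_i$ are tangent to the boundary, so $Y^\varrho=O(w^2)$ and the second term is bounded. Hence $Y^\varphi/w$ has a limit that is independent of $\varphi$. On the boundary one has
\begin{equation}
e_i\varphi=-2\,(1,\sin\varphi,-\cos\varphi)=w\,g(e_i,\te_0)\,.
\end{equation}
Together with (\ref{gap}), this shows that $g(V,K)$ has the same limit as $Y^\varphi/w$. Thus $Z$ tends uniformly to a constant, $Z_\infty$.

To find the asymptotic metric, we use the static orthonormal frame of AdS$_3$, with null vectors $\ell_\pm=\partial_t/\cosh\rho\pm\partial_\sigma/\sinh\rho$. Equation (\ref{leftframe}) shows that $e_i=O(w^{-1/2})\,\ell_-+O(1)$ in this frame, and so
\begin{equation}
V=O(w^{1/2})\,\ell_-+O(w)\,,\qquad K=\tfrac12e^\rho\,\ell_++O(1)\,.
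\label{static}
\end{equation}
The inverse metric is $g^{-1}+V\otimes K+K\otimes V+V^2K\otimes K$. By (\ref{static}), the deformation multiplies the $(t,\sigma)$ block by $Z$, up to terms of order $w^{1/2}$. Therefore
\begin{equation}
ds^2\;\longrightarrow\;d\rho^2+Z_\infty^{-1}\big(-\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,d\sigma^2\big)+ds^2_{S^3\times S^3\times S^1}\,,
\end{equation}
with corrections whose frame components vanish at infinity. A constant shift of $\rho$ removes $Z_\infty$.

In the same way, $Z^{-1}V\wedge K$ rescales the AdS part of the two-form potential, $-\sinh^2\!\rho\,dt\wedge d\sigma$, by $Z_\infty^{-1}$ at infinity. The frames (\ref{frames}) have static components of order $w^{-1/2}$, so converting each index of $\cF$ to the static frame costs a factor of order $w^{-1/4}$. The RR fields thus decay at least as fast as $w^{1/2}$.

\subsection{The causal structure}

By (\ref{dt}), the vacuum gradient, $\nabla t$, is past-directed and has squared norm $-w$. Since $Kt=1$, we have $e'_at=e_at+V_a$. The vector $V$ also lies in the past light cone, and so
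\begin{equation}
g'^{-1}(dt,dt)=g(\nabla t+V,\nabla t+V)\le-w<0\,.
\end{equation}
Thus $t$ is a global time function. The geometry is stably causal, and has no closed causal curves, at any amplitude.

To see that there is no horizon, take a causal curve of the vacuum with velocity $X=X^ae_a$. Slide its points along $K$ by the amount $\int g(V,X)$, integrated along the curve. The new curve has velocity $X^ae'_a$, so it is causal for $g'$, and it has the same values of $w$. Along a radial null ray, $X=\partial_t\pm\cosh\rho\,\partial_\rho$, the integrand is bounded by (\ref{static}), and the ray reaches infinity in finite $t$. Every point can therefore send a signal to infinity, and receive one from infinity, in finite time. This completes the proof of (iv).

\section{Final comments}
\label{sec:final}

We have extended the holomorphic, capped BTZ solutions of \cite{HW} to the whole family of large $\cN=4$ vacua, and to RR waves with arbitrary BPS harmonics on the two spheres. Two features of ten dimensions made this possible. The RR waves do not feel the deformation that they source, and the source is a causal vector. The second feature replaces the mode-by-mode regularity conditions of the usual construction: the homogeneous solutions are fixed by the decay of $V$, and regularity follows from convexity.

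There are several things that we have not done. For a generic wave, $V$ is given by the convergent integral (\ref{Vgen}), and we have a closed form only in the lowest harmonic. We have not classified the BPS solutions. In particular, we have not included independent NS waves, of the kind that produce the elliptical superstrata of \cite{GHW2}. Our comparison with \cite{HW} concerns the three-dimensional metric and the number of supersymmetries at $\kappa_-=0$, and we have not worked out the duality map for the remaining fields.

The solutions of Section \ref{sec:lowest} depend on the spheres only through the invariant frames. We therefore expect them to lie in the maximal gauged supergravity of \cite{HS,EGM}. An explicit dictionary would provide a three-dimensional setting in which to look for their non-BPS relatives.

All our solutions are independent of the circle. It would be interesting to dualize them to M-theory, where the vacuum becomes AdS$_3\times S^3\times S^3\times T^2$, and to compare them with the waves of \cite{Mazes,RW}. It also remains to identify the dual states. The natural candidates are coherent states that are BPS in one chiral sector of the large $\cN=4$ theory and carry momentum in the other.

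\appendix
\section{Connections and curvature}
\label{app}

\subsection{Brackets}

We use the standard description of $\nabla^\pm$ in terms of brackets on $T\oplus T^*$ \cite{Hitchin}. The pairing and bracket are
\begin{equation}
\begin{aligned}
\langle X+\alpha,Y+\beta\rangle&=\tfrac12\big(\alpha(Y)+\beta(X)\big)\,,\\
[X+\alpha,Y+\beta]&=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha-H(X,Y,\cdot)\,.
\end{aligned}
\end{equation}
Given any metric and two orthonormal frames, set $E_a=e_a+e_a^\flat$ and $E_{\tilde a}=\te_a-\te_a^\flat$. The functions $\Phi_{ABC}=\langle[E_A,E_B],E_C\rangle$ are totally antisymmetric. Expressing the Lie and exterior derivatives through the Levi-Civita connection gives
\begin{equation}
\begin{aligned}
\Phi_{a\tilde b\tilde c}&=-g(\nabla^+_{e_a}\te_b,\te_c)\,,&\qquad
\Phi_{abc}&=3\omega_{[abc]}-\tfrac12H_{abc}\,,\\
\Phi_{ab\tilde c}&=g(\nabla^-_{\te_c}e_a,e_b)\,,&\qquad
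\Phi_{\tilde a\tilde b\tilde c}&=-3\tilde\omega_{[abc]}-\tfrac12H_{\tilde a\tilde b\tilde c}\,,
\end{aligned}
\label{PhiConn}
\end{equation}
where $\omega_{abc}=g(\nabla_{e_a}e_b,e_c)$, and similarly for $\tilde\omega$. Let $\dv$ be the divergence with respect to $e^{-2\phi}\sqrt{-g}$. Then, on spinors,
\begin{equation}
\begin{aligned}
\nabla^+_{e_a}&=e_a+\tfrac14\Phi_{a\tilde b\tilde c}\gamma^{bc}\,,&\quad
D^-&=\gamma^a\big(e_a+\tfrac12\dv e_a\big)-\tfrac1{12}\Phi_{abc}\gamma^{abc}\,,\\
\nabla^-_{\te_c}&=\te_c-\tfrac14\Phi_{ab\tilde c}\gamma^{ab}\,,&\quad
D^+&=\gamma^a\big(\te_a+\tfrac12\dv\te_a\big)+\tfrac1{12}\Phi_{\tilde a\tilde b\tilde c}\gamma^{abc}\,.
\end{aligned}
\label{spinPhi}
\end{equation}
In the vacuum, $\Phi_{abc}=\Phi_{\tilde a\tilde b\tilde c}=f_{abc}$ and the mixed components vanish.

\subsection{The deformed frames}

Let $\mathbb K=K^aE_{\tilde a}$ and $\mathbb V=V^aE_a$, and define
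\begin{equation}
E'_a=E_a+V_a\mathbb K\,,\qquad E'_{\tilde a}=E_{\tilde a}+K_a\big(\mathbb V+\tfrac12V^2\,\mathbb K\big)\,.
\end{equation}
These sections have the same pairings as the $E_A$, and their vector parts are the frames (\ref{frames}). Their one-form parts are $(g'+B)(e'_a,\cdot)$ and $(-g'+B)(\te'_a,\cdot)$, with $B=-Z^{-1}V\wedge K$. Removing $B$ by the shift $X+\alpha\mapsto X+\alpha-\iota_XB$ replaces $H$ by $H-dB=H'$ in the bracket. The brackets of the $E'_A$, computed with the vacuum $H$, therefore give the connections of the background (\ref{NS}).

The Leibniz rule gives
\begin{equation}
\Phi'_{ABC}=\Phi(E'_A,E'_B,E'_C)+\Omega_{ABC}+\Omega_{BCA}+\Omega_{CAB}\,,\qquad
\Omega_{ABC}=\langle\partial_AE'_B,E'_C\rangle\,.
\end{equation}
Here $\Phi$ is the vacuum tensor, and $\partial_A$ differentiates components in the vacuum basis along the vector part of $E'_A$. Since $K$ is null, the only non-zero components of $\Omega$ are $\Omega_{Ab\tilde c}=-\Omega_{A\tilde cb}=-K_c\,\partial_AV_b$. Setting $j_{bc}=K^af_{abc}$ and using $K(V_a)=0$, we obtain
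\begin{equation}
\begin{aligned}
\Phi'_{abc}&=f_{abc}\,,&\qquad
\Phi'_{a\tilde b\tilde c}&=V_a\,j_{bc}+K_c\,\te_bV_a-K_b\,\te_cV_a\,,\\
\Phi'_{ab\tilde c}&=-K_c\,(dV)_{ab}\,,&\qquad
\Phi'_{\tilde a\tilde b\tilde c}&=f_{abc}+\tfrac32V^2K_{[a}\,j_{bc]}\,.
\end{aligned}
\label{Phiprime}
\end{equation}
The measure is that of the vacuum, so $\dv e'_a=0$ and $\dv\te'_a=K_a\,e^bV_b$. Substituting into (\ref{spinPhi}) gives (\ref{derivs}).

\subsection{The curvature}

The tensor $\cR$ is the Ricci tensor of $\nabla^+$ plus $2\nabla^+d\phi$. Taking the trace of the curvature, and using $[U,X]=\nabla^-_UX-\nabla^+_XU$, one finds (compare \cite{SV})
\begin{equation}
\cR(X,Y)=\dv\big(\nabla^+_XY\big)-X(\dv Y)-\operatorname{tr}\Big(U\mapsto\nabla^+_{\nabla^-_UX}Y\Big)\,.
\label{Rformula}
\end{equation}
Set $X=e'_a$ and $Y=\te'_b$. The last term is a contraction of $\Phi'_{ad\tilde c}$ with $\Phi'_{d\tilde b\tilde c}$. It vanishes, because the first factor is proportional to $K_c$ and $K^c\Phi'_{d\tilde b\tilde c}=0$. The second term is $-K_b\,e_ae^cV_c$.

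For the first term, (\ref{PhiConn}) and (\ref{Phiprime}) give
\begin{equation}
\nabla^+_{e'_a}\te'_b=-V_a\,j_b{}^c\,\te_c-(\te_bV_a)\,K+K_b\,(\te^cV_a)\,\te_c\,.
\end{equation}
The divergences of the first two pieces cancel, since $K\te_bV_a=[K,\te_b]V_a=-j_b{}^c\,\te_cV_a$. The divergence of the third is $K_b\,\Box V_a$. This proves (\ref{ricci}).

\end{document}
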